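\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Connector-Breaker games on random boards with arbitrary biases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an $(m:b)$ Connector-Breaker game, Connector claims $m$ edges per round and has to keep her graph connected, while Breaker claims $b$ edges per round. London and Pluh\'ar asked how the threshold probability of the connectivity game on $G_{n,p}$ depends on the biases. For the $(2:2)$ game, Clemens, Kirsch and Mogge found the threshold $n^{-2/3+o(1)}$. We answer the question for all fixed $m\ge2$ and $b\ge1$. If $b\ge m$, there is a sharp threshold at $c_{m,b}\,n^{-1+t/(tm+1)}$, where $t=\lfloor b/m\rfloor$ and $c_{m,b}$ is an explicit algebraic number. If $b<m$, the threshold is $n^{-1}\exp\big(\sqrt{\ln\frac{m}{m-b}\cdot\ln n}\,\big)$ up to a polylogarithmic factor. The same thresholds hold for the Hamiltonicity game.
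\end{abstract}

\maketitle

\section{Introduction}

In an $(m:b)$ Maker-Breaker game on a graph $G$, the two players alternately claim free edges, Maker up to $m$ and Breaker up to $b$ per round. Maker wins the \emph{connectivity game} if she obtains a spanning tree, and the \emph{Hamiltonicity game} if she obtains a Hamilton cycle. We consider boards $G\sim G_{n,p}$. Additional edges never harm Maker, so one may ask for the \emph{threshold probability} $p^*$ at which the likely winner changes. The threshold is \emph{sharp} if, for every fixed $\eps>0$, Breaker wins asymptotically almost surely (a.a.s.) for $p\le(1-\eps)p^*$ and loses a.a.s.\ for $p\ge(1+\eps)p^*$.

\medskip
{\bf Maker-Breaker games on random boards.}
Stojakovi\'c and Szab\'o~\cite{SS} showed that the $(1:1)$ connectivity game has a sharp threshold at $\ln n/n$. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} proved the same for the Hamiltonicity game. So Maker wins essentially as soon as the board is connected.

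\medskip
{\bf Connector-Breaker games.}
London and Pluh\'ar~\cite{LP} introduced the variant in which Maker, now called \emph{Connector}, must keep her graph connected at all times. They showed that with $m=1$ she can win only if $b=1$ and two vertices are adjacent to all others. We therefore assume $m\ge2$ throughout. On $K_n$ they showed that the threshold bias for $m=2$ has the same order as for Maker. This led them to ask how the threshold on $G_{n,p}$ depends on the biases, and whether it approaches the Maker-Breaker threshold when the biases are large (see also the introduction of~\cite{CGM}). Clemens, Kirsch and Mogge found the exponent for one pair of biases.

\begin{thm}[\cite{CKM}]
On $G_{n,p}$, the $(2:2)$ Connector-Breaker connectivity game has threshold $n^{-2/3+o(1)}$.
\end{thm}

Clemens, Gupta and Mogge~\cite{CGM} then showed that for $p\ge n^{-2/3+\eps}$ Connector even obtains a Hamilton cycle in the $(2:2)$ game, and that she can do so while claiming her edges along a walk.

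We treat all fixed biases. There are two regimes. For $b\ge m$ write
\[
b=tm+s\quad\text{with }0\le s<m,\qquad J=\Big\lfloor\frac{m}{s+1}\Big\rfloor .
\]
For $1\le j\le J$, a \emph{pattern} of order $j$ is a rooted tree $S$ on $\{1,\dots,j\}$ together with a function $\kappa:V(S)\to\{0,\dots,b\}$ such that
\[
\kappa(S)=tj+1\qquad\text{and}\qquad \kappa(S_w)\ge t|S_w|+2\ \text{ for every non-root vertex }w .
\]
Here $S_w$ is the subtree formed by $w$ and its descendants, $|S_w|$ is its number of vertices, and $\kappa$ is summed over vertices. Summing over the patterns of order $j$, put
\[
\alpha_j=\frac1{j!}\sum_{(S,\kappa)}\prod_{w}\frac1{\kappa(w)!},\qquad
f(y)=\sum_{j=1}^{J}\alpha_jy^{tj+1},\qquad
\lambda^*=\max_{y\ge0}\big(y-f(y)\big).
\]
Since $\alpha_1=1/(t+1)!$, the number $\lambda^*$ is positive and finite.

\begin{thm}\label{thm:sharp}
Let $2\le m\le b$. The $(m:b)$ Connector-Breaker connectivity and Hamiltonicity games on $G_{n,p}$ have a sharp threshold at
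\[
p^*=\frac1n\,(\lambda^*n)^{\frac{t}{tm+1}} .
\]
\end{thm}

If $J=1$, then $\lambda^*=\frac{t}{t+1}(t!)^{1/t}$. Some small cases are as follows.
\[
\begin{array}{l|l|l|l}
(m:b)&f(y)&\lambda^*&np^*\\ \hline
(2:2),\,(2:3)&y^2/2&1/2&(\lambda^*n)^{1/3}\\
(2:4)&y^3/6+y^5/24&0.812\ldots&(\lambda^*n)^{2/5}\\
(3:3)&y^2/2+y^3/6+y^4/6&0.363\ldots&(\lambda^*n)^{1/4}\\
(3:4),\,(3:5)&y^2/2&1/2&(\lambda^*n)^{1/4}\\
(4:5)&y^2/2+y^3/6&\sqrt3-4/3&(\lambda^*n)^{1/5}
\end{array}
\]
For $b<m$ put
\[
\theta=\frac{m}{m-b},\qquad d^*=\exp\big(\sqrt{\ln\theta\cdot\ln n}\,\big).
\]

\begin{thm}\label{thm:stretched}
Let $1\le b<m$. The thresholds of the $(m:b)$ Connector-Breaker connectivity and Hamiltonicity games on $G_{n,p}$ lie between $d^*/(n\ln^3n)$ and $d^*\ln^3n/n$.
\end{thm}

In particular, no fixed biases bring the threshold within a polylogarithmic factor of $\ln n/n$. To state the two halves of the proof, fix $\eps\in(0,1)$. Let $p_\pm=(1\pm\eps)p^*$ if $b\ge m$, and $p_\pm=d^*(\ln n)^{\pm3}/n$ if $b<m$.

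\begin{thm}\label{thm:breaker}
If $p\le p_-$, then a.a.s.\ Breaker can keep some vertex of $G\sim G_{n,p}$ out of Connector's graph in the $(m:b)$ game.
\end{thm}

\begin{thm}\label{thm:connector}
If $p\ge p_+$, then a.a.s.\ Connector can claim a Hamilton cycle of $G\sim G_{n,p}$ in the $(m:b)$ game.
\end{thm}

By monotonicity it suffices to prove these for $p=p_-$ and $p=p_+$, respectively.

\medskip
{\bf Where the formulas come from.}
To reach a vertex $x$, Connector must create more threats in one move than Breaker can answer. The simplest threat is a path of length $m$ to $x$. If she has many edges that each uncover $t+1$ threats, she creates $(t+1)m>b$ threats per round. Threats therefore spread from the ball of radius $m-1$ around $x$ as in $(t+1)$-neighbour bootstrap percolation. The exponent in Theorem~\ref{thm:sharp} is the one at which this ball has the critical size found by Janson, \L uczak, Turova and Vallier~\cite{JLTV}. For $J=1$ their result also predicts the constant. In general the larger patterns contribute as well, and the threshold is the point at which $y\mapsto\lambda+f(y)$ loses its nonnegative fixed points, where $\lambda=(np)^{m+1/t}/n$.

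For $b<m$ Connector needs no branching. She advances many paths at once and loses a fraction $b/m$ of them per step, as in the doubly biased Box game~\cite{HL}. With $d=np$, covering the typical distance takes her about $\theta^{\ln n/\ln d}$ rounds, while Breaker isolates a vertex in $O(d)$ rounds. These times agree at $d=d^*$.

The closure of a dangerous set, the use of branching trees, and the scheduling of targets by a Box game all go back to~\cite{CKM}. The continuous Box game was used for a similar purpose in~\cite{CGM}. The passage from a random expander to a Hamilton cycle follows Krivelevich~\cite{K}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:breaker} and~\ref{sec:connector} give the strategies of Breaker and Connector. Each relies on one lemma about $G_{n,p}$, proved in Section~\ref{sec:threats} and Section~\ref{sec:structures}, respectively. Section~\ref{sec:concl} lists open problems.

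\subsection{Notation and terminology}
We write $V=V(G)$ and $d=np$. During a game, $V_C$ is the vertex set of Connector's graph and $E_B$ is the set of Breaker's edges. Connector moves first. We call one end $u_0$ of her first edge her \emph{start vertex} and put $V_C=\{u_0\}$ before the first move. She \emph{reaches} a vertex when it joins $V_C$. Implicit constants may depend on $m$, $b$ and $\eps$. We assume that $n$ is large and omit rounding where it is harmless. For $b<m$ we use that, for fixed $c$ and fixed $C>0$,
\begin{equation}\label{eq:theta}
\theta^{\,\ln n/\ln(Cd^*\ln^cn)}=\Theta\big(d^*/\ln^cn\big).
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Box game and boosters}
We need the continuous form of the Box game of Chv\'atal and Erd\H os~\cite{CE}; see~\cite[Section~2.2]{CGM}.

\begin{lemma}\label{lem:box}
Start with $n$ empty boxes. In each step one player removes a heaviest remaining box, and then the opponent distributes weight at most $w$ among the remaining boxes. Then no remaining box ever has weight above $w(\ln n+1)$.
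\end{lemma}

A graph on $V$ is an \emph{expander} if every set $A$ of at most $n/4$ vertices has at least $2|A|$ neighbours outside $A$. A non-edge is a \emph{booster} if adding it creates a Hamilton cycle or increases the length of a longest path.

\begin{lemma}[P\'osa; see {\cite[Lemma~1]{K}}]\label{lem:posa}
A connected non-Hamiltonian expander has at least $n^2/32$ boosters.
\end{lemma}

\subsection{Probabilistic tools and basic properties of $G_{n,p}$}
By Chernoff's inequalities, a binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$, and above $2\mu$ with probability at most $e^{-\mu/3}$.

\begin{lemma}[Harris, Janson; see {\cite[Chapter~2]{JLR}}]\label{lem:janson}
Let $p\le1/2$ and let $\mathcal H$ be a family of nonempty edge sets of $K_n$. Put $\mu=\sum_Hp^{|H|}$ and $\sigma=\sum p^{|H\cup H'|}$, where the second sum is over ordered pairs with $H\cap H'\ne\emptyset$, including $H=H'$. Then
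\[
e^{-2\mu}\le\Prob(G_{n,p}\text{ contains no member of }\mathcal H)\le e^{-\mu^2/\sigma}.
\]
\end{lemma}

\begin{lemma}[van den Berg and Kesten~\cite{BK}]\label{lem:bk}
The probability that increasing events $A_1,\dots,A_k$ are certified by pairwise disjoint sets of edges of $G_{n,p}$ is at most $\prod_i\Prob(A_i)$.
\end{lemma}

\begin{lemma}\label{lem:basic}
If $d\ge\ln^4n$, then a.a.s.\ $G\sim G_{n,p}$ has the following properties.
\begin{enumerate}
\item[(G1)] All degrees are at most $2d$.
\item[(G2)] For every $U$ with $1\le|U|\le3n/4$, fewer than $|U|\ln^2n/d$ vertices have less than $d/10$ neighbours outside $U$.
\item[(G3)] For every connected non-Hamiltonian expander $H$ on $V$ with at most $2n\ln^2n$ edges, $G$ contains at least $nd/64$ boosters of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each property follows from Chernoff's inequalities and a union bound. For (G2), fix $U$ and a set $X$ of size $\lceil|U|\ln^2n/d\rceil$. The number of edges from $X$ to $V\setminus(U\cup X)$ has mean at least $|X|d/5$, so it is below $|X|d/10$ with probability at most $e^{-|X|d/40}$. There are at most $n^{|U|+|X|}=e^{o(|X|d)}$ choices. For (G3), each of the $e^{O(n\ln^3n)}$ graphs $H$ fails with probability at most $e^{-nd/256}$, by Lemma~\ref{lem:posa}.
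\end{proof}

\subsection{Weights of trees}
Let $b\ge m$ and put
\[
\eta=d^{-1/t},\qquad\lambda=d^{m+1/t}/n,\qquad\text{so that}\qquad d=\eta^{-t},\qquad 1/n=\lambda\eta^{tm+1}.
\]
If $p=cp^*$ for a constant $c$, then $\lambda=c^{m+1/t}\lambda^*$ and $\eta=\Theta(n^{-1/(tm+1)})$.

A \emph{planted tree} is a rooted tree whose root has degree one. The edge at the root is its \emph{top edge}. The other vertices are either \emph{leaves} or \emph{inner vertices}. A rooted tree $T$ with $l$ leaves and $e$ edges has \emph{value} $\psi(T)=(tm+1)l-te$. If $T$ is planted, it has $e-l$ inner vertices, and its \emph{weight} is
\[
\wt(T)=\frac{n^{e-l}p^{e}}{|\Aut T|}=\frac{\lambda^l\eta^{\psi(T)}}{|\Aut T|}.
\]
The planted path $P_m$ with $m$ edges has value $1$ and weight $\lambda\eta$.

Let $S$ be a rooted tree with nonnegative integers $\kappa(w)$ on its vertices, positive on the childless ones. To \emph{graft} members of a class $\F$ of planted trees on $(S,\kappa)$, add a top edge above the root of $S$ and attach $\kappa(w)$ members of $\F$ by their roots at each vertex $w$. Suppose $\F$ has total weight $y\eta$. Under the usual counting with automorphisms, an unordered collection of $\kappa$ members contributes $(y\eta)^\kappa/\kappa!$. Hence the trees obtained by grafting members of $\F$ on patterns have total weight at most
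\begin{equation}\label{eq:graft}
\sum_{j=1}^J\alpha_jd^j(y\eta)^{tj+1}=f(y)\,\eta ,
\end{equation}
with equality if every such tree has a unique decomposition.

\section{Breaker's strategy}\label{sec:breaker}

Let $U\supseteq V_C$ and consider one move of Connector. For each vertex outside $U$ that she reaches, keep only the edge by which she reached it. These vertices then form disjoint trees $S_1,S_2,\dots$ with at most $m$ vertices in total, and $S_i$ is joined to $U$ by an edge $e_i$ that was free before the move. We call the $S_i$ the \emph{components} of the move.

\subsection{Defining threats}
Let $b\ge m$ and put $\beta=(b+1)/m$. Then
\begin{equation}\label{eq:beta}
\lceil\beta j\rceil=tj+1\ \text{ for }1\le j\le J,\qquad \lceil\beta j\rceil\ge tj+2\ \text{ for }J<j\le m .
\end{equation}

\begin{dfn}\label{def:threat}
Let $F$ be a graph, $x$ a vertex and $U$ a vertex set with $x\notin U$. An edge $uv$ of $F$, directed from $u\in U$ to $v\notin U$, is a \emph{$U$-threat} (to $x$, in $F$) if one of the following holds.
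\begin{enumerate}
\item[(T1)] It is the first edge of a path of length at most $m$ that ends in $x$ and meets $U$ only in $u$.
\item[(T2)] There is a tree $S\subseteq F-(U\cup\{x\})$ with $j\le m$ vertices, including $v$, and there are $\lceil\beta j\rceil$ distinct $(U\cup V(S))$-threats that start in $S$, at most $b$ of them at any one vertex.
\end{enumerate}
A \emph{threat} at $u$ is a $\{u\}$-threat. A \emph{twin} of $x$ is a vertex at which $b+1$ threats to $x$ start.
\end{dfn}

This is a definition by downward induction on $|U|$. The same induction shows that a $U$-threat $uv$ is a $U'$-threat whenever $u\in U'\subseteq U$, and that it stays a $U$-threat when edges are added to $F$. Unless stated otherwise, $F=G$.

\begin{lemma}\label{lem:target}
Let $b\ge m$ and $p=p_-$. A.a.s.\ for every vertex $u_0$ there is a vertex $x\ne u_0$ such that $x$ has no twin and no threat to $x$ starts at $u_0$.
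\end{lemma}

The proof is in Section~\ref{sec:threats}.

\subsection{The strategy for $b\ge m$}
Breaker takes the vertex $x$ that Lemma~\ref{lem:target} provides for Connector's start vertex. He maintains the following before each of her moves.
\begin{enumerate}
\item[(Q)] We have $x\notin V_C$, and every $V_C$-threat belongs to Breaker.
\end{enumerate}
This holds at the start. Suppose it holds with $V_C=U$, and Connector moves so that $V_C$ becomes $U'$. None of the edges $e_i$ is a $U$-threat, so by (T1) she has not reached $x$.

A $U'$-threat starting in $U$ is a $U$-threat, and so it is Breaker's already. The $U'$-threats starting in $S_i$ are $(U\cup V(S_i))$-threats. At most $b$ of them start at any one vertex, because $x$ has no twin. Since $e_i$ does not satisfy (T2), there are fewer than $\beta|S_i|$ of them. So fewer than $\beta m=b+1$ threats are free, and Breaker restores (Q) by claiming them all. This proves Theorem~\ref{thm:breaker} for $b\ge m$.\qed

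\subsection{The strategy for $b<m$}
Let $d=d^*/\ln^3n$ and $L=\lfloor\ln n/\ln(d\ln^5n)\rfloor-1$. Then $L=\Theta(\sqrt{\ln n})$, and $\theta^L=\Theta(d\ln n)$ by~\eqref{eq:theta}. Fix a set $X$ of $\ln^2n$ vertices before exposing $G$. Call an edge set $F$ \emph{small} if $|F|\le\ln^2n$. Let $v(F)$ and $v_u(F)$ count the vertices incident with $F$ outside $X$ and outside $X\cup\{u\}$, respectively. Put
\[
\Psi_u(F)=L\big(|F|-v_u(F)\big)-|F| .
\]
The expected number of small $F\subseteq E(G)$ with $|F|=e$ and $v(F)=v$ is at most $n^v(4\ln^2n)^{2e}p^e=n^{v-e}(16d\ln^4n)^e$. If $(L+1)(e-v)>e$, this is at most $(16/\ln n)^e$. So a.a.s.\ (G1) holds and
\begin{equation}\label{eq:sparse}
(L+1)\big(|F|-v(F)\big)\le|F|\qquad\text{for all small }F\subseteq E(G).
\end{equation}
This has two consequences for small $F\subseteq E(G)$.
\begin{enumerate}
\item[(a)] We have $L(|F|-v(F))-|F|\le0$, and hence $\Psi_u(F)\le L$ for every $u$.
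\item[(b)] If $\Psi_u(F)\ge0$, then $|F|\le L(L+1)$. Indeed, $c=|F|-v_u(F)$ satisfies $(L+1)(c-1)\le|F|\le Lc$, so $c\le L+1$.
\end{enumerate}

Given $u_0$, choose a small $F_0\subseteq E(G)$ maximizing $\Psi_{u_0}$, and let $U_0=V(F_0)\cup\{u_0\}$. By (b) we have $|U_0|=O(\ln n)$, so Breaker can choose $x\in X\setminus U_0$. During the game let $U=U_0\cup V_C$. A \emph{boundary edge} is an edge $e=uv$ of $G$ with $u\in U$ and $v\notin U$. Its \emph{height} $h(e)$ is the maximum of $0$ and all values $\Psi_u(F)$, where $F\subseteq E(G)$ is small and $e$ is the only edge of $F$ incident with $U$. The height of a boundary edge cannot increase as $U$ grows.

Initially all heights are $0$. Otherwise the corresponding set $F$ would be disjoint from $F_0$, the union would be small by (b), and $\Psi_{u_0}(F_0\cup F)\ge\Psi_{u_0}(F_0)+\Psi_u(F)$ would contradict the choice of $F_0$.

\begin{clm}\label{clm:height}
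Let $S$ be a component of a move, joined to $U$ by $e$. After the move, the heights of the boundary edges starting in $S$ sum to at most $h(e)+|S|$, where $h(e)$ is taken before the move.
\end{clm}

\begin{proof}
Let $u$ be the end of $e$ in $U$. Take $k\le L+m+1$ boundary edges $u_iv_i$ with $u_i\in S$ and positive heights $h_i=\Psi_{u_i}(F_i)$. Start with $F=\{e\}\cup E(S)$, which has $\Psi_u(F)\ge-|S|$, and add $F_1,\dots,F_k$ in turn. By (b), $F$ stays small.

When $F_i$ is added, its intersection $R$ with the current set $F$ does not contain $u_iv_i$, so $R$ is not incident with $u_i$. Thus we add $|F_i|-|R|$ edges, and $v_u(F)$ grows by at most $v_{u_i}(F_i)-v(R)$. By (a) applied to $R$, the value $\Psi_u(F)$ grows by at least $h_i$. In the end $e$ is still the only edge of $F$ incident with the old set $U$. Hence $\sum_ih_i-|S|\le h(e)\le L$. In particular $k=L+m+1$ is impossible, so we may take all edges of positive height.
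\end{proof}

Fix a constant $h_0\ge2m$ with $\theta^{h_0}\ge2\theta^m$. Call a free boundary edge \emph{high} if its height is at least $h_0$.

\medskip
{\bf Strategy description.} Breaker claims the $b$ highest high edges, or all of them if there are fewer. If there is no high edge, he claims a free edge at $x$.

\medskip
{\bf Strategy discussion.} By Claim~\ref{clm:height}, each move of Connector increases the sum of the heights of the free boundary edges by at most $m$. Claiming a high edge decreases this sum by at least $2m$. So Breaker claims high edges in at most half of the first $4d$ rounds. By (G1), he owns all edges at $x$ after these rounds, unless Connector has reached $x$ before.

Let $\Phi=\sum\theta^{h(e)}$, summed over the high edges. Consider the change of $\Phi$ caused by a component $S_i$ of a move. It is at most $0$ if no high edge starts in $S_i$. Suppose $k\ge2$ high edges start in $S_i$, and their heights sum to $\Sigma$. Then $h(e_i)\ge\Sigma-m\ge h_0$, and the new terms sum to at most
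\[
k\,\theta^{\Sigma-(k-1)h_0}\le\theta^{\Sigma-m}\le\theta^{h(e_i)} ,
\]
so again there is no increase. Now suppose that exactly one high edge $e_i'$ starts in $S_i$. If $e_i$ was not high, the increase is at most $\theta^{h_0+m}$. If $e_i$ was high, then by Bernoulli's inequality the increase is at most
\[
\theta^{h(e_i')}\big(1-\theta^{-|S_i|}\big)\le\theta^{h(e_i')}\min\{1,\,b|S_i|/m\}.
\]
These coefficients lie in $[0,1]$ and sum to at most $b$. So the increases of this last kind add up to at most the sum of the $b$ largest terms of $\Phi$, which Breaker removes.

Thus $\Phi$ grows by $O(1)$ per round, and $\Phi=O(d)$ before each of Connector's first $4d$ moves. If she reached $x$ in one of them, then just before it some free boundary edge would start a path of length at most $m$ to $x$ that does not return to $U$. This edge has height at least $L-m$, giving $\Phi\ge\theta^{L-m}=\Omega(d\ln n)$, a contradiction. This completes the proof of Theorem~\ref{thm:breaker}.\qed

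\section{Connector's strategy}\label{sec:connector}

\subsection{Defining good structures}
Let $p=p_+$ and fix a \emph{target} $x$. In each regime we define \emph{good structures}, a bound $Q$ on their number of edges, and a number $\tau$.

For $b<m$ put $\gamma=d/(8\ln n)$ and $\ell=\lceil\log_\gamma n\rceil+3$. A good structure rooted at $u$ is a path of length at most $\ell$ from $u$ to $x$. Let $Q=\ell$ and $\tau=\lceil2m^2\theta^\ell\rceil$. By~\eqref{eq:theta}, $\tau=\Theta(d/\ln^5n)$.

For $b\ge m$ let $\F_0=\{P_m\}$. Let $\F_{i+1}$ consist of $P_m$ and all trees obtained by grafting members of $\F_i$ on a pattern. Then $\F_i\subseteq\F_{i+1}$. The \emph{filler tree} consists of a top edge with $t$ paths $P_m$ attached at its lower end. A \emph{copy} of a rooted tree is its image under a map that sends all leaves to $x$ and the other vertices injectively to $V\setminus\{x\}$. Put $k=\lfloor\sqrt{\ln\ln n}\rfloor$ and $D=\lceil4\ln\ln n\rceil$.

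\begin{dfn}
An \emph{attack of level $i$} is a copy of a member of $\F_i$, and a \emph{filler} is a copy of the filler tree. Supplies and fans are defined recursively.
\begin{enumerate}
\item[(1)] A \emph{supply of level $0$} rooted at $u$ is the edge-disjoint union of an attack of level $k$ and a filler, both rooted at $u$.
\item[(2)] A \emph{fan of level $i$} at $v$ is the edge-disjoint union of $t+1$ supplies of level $i$ rooted at $v$.
\item[(3)] A \emph{supply of level $i+1$} rooted at $u$ is either a supply of level $i$ rooted at $u$, or an edge $uv$ together with a fan of level $i$ at $v$ that does not contain $uv$.
\end{enumerate}
The good structures are the supplies of level $D$.
\end{dfn}

A fan of level $0$ has at most $h$ edges, where $h=e^{O(k)}=(\ln n)^{o(1)}$. So $Q=(t+2)^{D+1}h$ bounds the size of all supplies and fans of level at most $D$. Put $g=2(m+b)$ and $\tau=g^{k+D}$. Both $Q$ and $\tau$ are $(\ln n)^{O(1)}$.

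In both regimes let $\Delta=20b\tau Q\ln n$. Note that $\tau\ge\ln^2n$ and $\Delta\le d/\ln^2n$. A structure is \emph{ready} if its root is in $V_C$ and it contains no edge of Breaker.

\begin{lemma}[Base strategy]\label{lem:base}
If it is Connector's turn and there are $\tau$ edge-disjoint ready good structures with target $x$, then she can reach $x$ within $\tau$ rounds.
\end{lemma}

\begin{proof}
All structures that we keep track of are edge-disjoint, so each edge of Breaker destroys at most one of them. If Connector is told to claim an edge that she already owns, she skips it.

Let $b<m$ and $\nu_i=\lceil(m+1)\theta^i\rceil-m$, so $\nu_\ell\le\tau$. Suppose she has $\nu_i$ ready paths of length at most $i$. She claims the first edge of each surviving path, $m$ paths per round. This takes at most $\lceil\nu_i/m\rceil$ rounds and leaves at least
\[
\nu_i-b\lceil\nu_i/m\rceil\ge\nu_i/\theta-b\ge(m+1)\theta^{i-1}-m
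\]
ready paths of length at most $i-1$. She keeps $\nu_{i-1}$ of them. Since $\nu_0=1$, she reaches $x$, and she needs at most $\sum_{i=1}^\ell\nu_i\le\tau$ rounds.

Let $b\ge m$. Suppose she has $g\nu$ ready supplies of level $i\ge1$. We show that within $\nu$ rounds she has $\nu$ ready supplies of level $i-1$. Unless she has them already, more than $(g-1)\nu$ of her supplies consist of an edge and a fan of level $i-1$. In each of $\nu$ rounds she claims this edge in $m$ of the surviving ones. At most $(m+b)\nu$ supplies are used or destroyed, so she does not run out. Each round yields $(t+1)m\ge b+1$ new ready supplies of level $i-1$, and Breaker destroys at most $b$. Repeating this, she obtains $g^k$ ready attacks of level $k$ and $g^k$ ready fillers.

In the same way she turns $g\nu$ ready attacks of level $i\ge1$ into $\nu$ of level $i-1$. In each round she takes $s+1$ attacks that are not of level $i-1$. She claims their top edges and the edges of their topmost patterns, whose orders $j_1,\dots,j_{s+1}$ sum to at most $(s+1)J\le m$. She spends her remaining edges on top edges of fillers. This creates
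\[
\sum_{r}(tj_r+1)+t\Big(m-\sum_rj_r\Big)=tm+s+1=b+1
\]
ready attacks of level $i-1$. This part lasts fewer than $g^k/(g-1)$ rounds, each costing at most $m+b\le g-1$ fillers, so the fillers suffice. Finally she has a ready path of length $m$ to $x$ and claims it. The number of rounds is at most $1+\sum_{i<k+D}g^i\le\tau$.
\end{proof}

The next lemma is proved in Section~\ref{sec:structures}. The number $\rho(e,v)$ measures the damage that the loss of $e$ does to the target $v$.

\begin{lemma}\label{lem:good}
Let $p=p_+$. A.a.s.\ there are numbers $\rho(e,v)\ge0$, for $e\in E(G)$ and $v\in V$, such that $\rho(e,v)\ge1$ whenever $v\in e$, $\sum_v\rho(e,v)\le3$ for every $e$, and the following holds. Let $\emptyset\ne M\subset V$, $x\notin M$ and $B\subseteq E(G)$. If $|B|\le\Delta|M|$ and $\rho(B,v):=\sum_{e\in B}\rho(e,v)\le\Delta$ for all $v\notin M$, then $G-B$ contains a good structure with target $x$ and root in $M$.
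\end{lemma}

\subsection{The strategy}
Assume the conclusions of Lemmas~\ref{lem:basic} and~\ref{lem:good}. Connector fixes any start vertex and plays the following randomized strategy.

\medskip
{\bf Stage I.} She treats the vertices one by one, always choosing an untreated vertex $x$ with $\rho(E_B,x)$ largest. If $x\notin V_C$, she first reaches $x$ within $\tau$ rounds. Then, $\ln^2n$ times, she selects a uniformly random edge at $x$ among those not owned by Breaker, and claims it if it is free.

\medskip
{\bf Stage II.} Let $H$ consist of the selected edges and a spanning tree of her graph. As long as $H$ is not Hamiltonian, she adds to $H$ a booster that lies in $G$ and is not owned by Breaker, claiming it if it is free.

\medskip
{\bf Strategy discussion.} Treating a vertex takes at most $2\tau$ rounds. By Lemma~\ref{lem:box}, whenever she chooses a new vertex, all untreated vertices $v$ satisfy $\rho(E_B,v)\le6b\tau(\ln n+1)$. All treated vertices lie in $V_C$, so also $|E_B|\le2b\tau|V_C|$. Hence we can apply Lemma~\ref{lem:good} $\tau$ times with $M=V_C$, where $B$ consists of $E_B$ and the at most $\tau Q$ edges of the structures found so far. This gives $\tau$ edge-disjoint ready good structures, and Lemma~\ref{lem:base} lets her reach $x$. So she can follow Stage~I.

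If the resulting graph $H$ is not an expander, there are sets $A\subseteq Y$ with $|Y|=3|A|\le3n/4$ such that all edges selected at vertices of $A$ end in $Y$. By (G2), at least half of the vertices of $A$ have at least $d/10$ neighbours outside $Y$. While a vertex is treated, Breaker owns only $o(d)$ edges at it. So by (G1), each selection at such a vertex leaves $Y$ with probability at least $1/22$, whatever has happened before. Thus $H$ fails to be an expander with probability at most
\[
\sum_{a\ge1}n^{4a}(21/22)^{a\ln^2n/2}=o(1).
\]
Suppose that $H$ is an expander. Stage~II adds at most $n$ edges, so $H$ always has at most $2n\ln^2n$ edges, and Breaker has $O(\tau n)=o(nd)$ edges. By (G3), a suitable booster always exists, and $H$ becomes Hamiltonian.

So Connector wins with positive probability against every strategy of Breaker. The game is finite and has perfect information, so she has a winning strategy. This proves Theorem~\ref{thm:connector}.\qed

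\section{Analysis of threats}\label{sec:threats}

We prove Lemma~\ref{lem:target}. Let $p=(1-\eps)p^*$ and $q=(1-\eps/2)p^*$. In this section $d$, $\eta$, $\lambda$ and all weights are computed with $q$ in place of $p$. Since $\lambda<\lambda^*$, we can fix $y>0$ with $\lambda+f(y)<y$. Put $N=\ln^5n$.

\subsection{Witnesses}
In (T2), root $S$ at $v$ and let $\kappa(w)$ be the number of chosen threats that start at $w$.

\begin{obs}\label{obs:minimal}
Suppose that $j$ is as small as possible in (T2). Then every edge of $S$, directed away from $v$, is a threat, and $\kappa$ is positive on childless vertices. If $j\le J$, then $(S,\kappa)$ is a pattern.
\end{obs}

\begin{proof}
Let $w\ne v$, $j'=|S_w|$ and $S'=S-S_w$. For trees with fewer than $m$ vertices, (T2) requires at most $b$ threats, so its last condition is automatic. If $\kappa(S_w)<\beta j'$, then $\kappa(S')>\beta(j-j')$, contradicting minimality. So $\kappa(S_w)\ge\beta j'$, and the edge from $S'$ to $w$ is a $(U\cup V(S'))$-threat. Counting this threat as well, minimality gives $\kappa(S')+1<\beta(j-j')$. For $j\le J$ this says $tj+2-\kappa(S_w)\le t(j-j')$ by~\eqref{eq:beta}, that is, $\kappa(S_w)\ge tj'+2$.
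\end{proof}

A \emph{witness} for a $U$-threat $uv$ is an edge-minimal subgraph $W$ in which it is still a $U$-threat. A walk in $W$ is \emph{threatening} if it ends in $x$ and all its edges, directed along the walk, are threats in $W$. Unfold Definition~\ref{def:threat} inside $W$, always with minimal $j$. By minimality of $W$ every edge gets used, so Observation~\ref{obs:minimal} gives:
\begin{equation}\label{eq:walk}
\text{every edge of $W$ lies on a threatening walk in $W$ that starts at $u$.}
\end{equation}

\subsection{Blocks}
Different parts of a witness may overlap. We therefore explore it and stop each branch when it meets a vertex seen before. Let $\B$ be the smallest class of planted trees, with each leaf declared \emph{fixed} or \emph{loose}, that contains
\begin{enumerate}
\item[(B1)] the path $P_m$ with a fixed leaf;
\item[(B2)] the paths of length less than $m$ with a loose leaf;
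\item[(B3)] the path $P_m$ with a loose leaf and a member of $\B$ attached at an inner vertex;
\item[(B4)] the trees obtained by grafting members of $\B$ on a pattern;
\item[(B5)] the trees obtained by grafting members of $\B$ on a pair $(S,\kappa)$ with $J<|S|\le m$ and $\kappa(S)=\lceil\beta|S|\rceil$.
\end{enumerate}
Let $x\in Z\subseteq V$. A \emph{block over $Z$ with target $x$} is the image of a tree in $\B$ under a homomorphism into $K_n$ that is injective on edges and has the following properties. The root goes to $Z$. The inner vertices go injectively to $V\setminus Z$. The fixed leaves go to $x$. Each loose leaf goes to $Z$ or to the image of an inner vertex.

\begin{clm}\label{clm:weight}
Fix $Z$, $x$ and $u\in Z$. The sum of $q^{e(H)}$ over all blocks $H$ over $Z$ with target $x$, root $u$ and $|Z\cup V(H)|\le N$ is at most $y\eta$.
\end{clm}

\begin{proof}
We let automorphisms preserve the types of the leaves. They act freely on the maps in question, because these are injective on edges. So a tree $T$ with $l'$ loose leaves contributes at most $N^{l'}\wt(T)$. Let $Y_i\eta$ be the sum of these quantities over the trees whose construction has depth at most $i$, with $Y_0=0$. By~\eqref{eq:graft} and~\eqref{eq:beta}, the five rules give
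\[
Y_{i+1}\le\lambda+O(N\eta)+O(N\eta Y_i)+f(Y_i)+O\big(\eta(1+Y_i)^{b+1}\big).
\]
Since $N\eta=o(1)$ and $\lambda+f(y)<y$, induction gives $Y_i\le y$ for all $i$.
\end{proof}

\begin{clm}\label{clm:block}
Let $uv$ be a $U$-threat to $x$ in $F$. Let $H$ be a graph whose vertex set $Z$ contains $u$ and $x$, with $uv\notin E(H)$. Then $F$ contains a block over $Z$ with target $x$ and top edge $uv$ that is edge-disjoint from $H$ and has no other edge incident with $U$.
\end{clm}

\begin{proof}
We use downward induction on $|U|$. In case (T1), follow the path until it first returns to $Z$. This gives (B1) or (B2). Otherwise take (T2) with $j$ minimal.

Suppose $S$ meets $Z$. Take a shortest path in $S+uv$ from $u$ to $V(S)\cap Z$. If its length is less than $m$, we have (B2). Otherwise the path is all of $S+uv$ and $\kappa(S)=b+1$. At most $b$ of the chosen threats start at the last vertex, so one starts at an inner vertex of the path. Apply induction to this threat, with the path added to $H$. This gives (B3).

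Suppose $S$ misses $Z$. Add $S+uv$ to $H$, and apply induction to the chosen threats one after another, each time adding the new block to $H$. The next threat is never an edge of the current graph $H$, since the earlier blocks meet $S$ only in their top edges. By Observation~\ref{obs:minimal} we obtain (B4) or (B5).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:target}}
Fix a set $X$ consisting of $\ln^3n$ disjoint groups of $\ln n$ vertices. A \emph{chain from $u$} is a sequence $H_1,\dots,H_i$ of edge-disjoint blocks with targets in $X$, where $H_r$ is a block over
\[
Z_{r-1}=X\cup\{u\}\cup V(H_1)\cup\dots\cup V(H_{r-1}),
\]
and $|Z_i|\le N$. By Claim~\ref{clm:weight}, the sum of $q^{e(H_1)+\dots+e(H_i)}$ over all chains of length $i$ is at most $n(N^2y\eta)^i$. We have $n\eta^{b+1}=O(1)$ and $n(p/q)^{\ln^2n}=o(1)$. So by Markov's inequality, a.a.s.
\begin{equation}\label{eq:chains}
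\text{every chain in $G$ has at most $b+1$ blocks and at most $\ln^2n$ edges.}
\end{equation}
We use chains in the following way. If a threatening walk in $W$ with target in $X$ starts in $Z_i$ and has an edge outside the chain, then Claim~\ref{clm:block}, applied to the first such edge, extends the chain by a block contained in $W$. All chains below lie in graphs with $O(\ln^2n)$ edges, so the condition $|Z_i|\le N$ holds. Call a witness \emph{short} if it has at most $\ln^2n$ edges.

\medskip
{\bf Step 1: given~\eqref{eq:chains}, every $U$-threat to a vertex of $X$ has a short witness.}
The idea is that of Aizenman and Lebowitz~\cite{AL}. Take a counterexample $uv$ with $|U|$ largest. It is of type (T2), and its at most $b+1$ chosen threats have short witnesses. So it has a witness $W$ with $\ln^2n<e(W)\le m+(b+1)\ln^2n$. By~\eqref{eq:walk}, we can extend the empty chain from $u$ until it covers $W$. This contradicts~\eqref{eq:chains}.

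\medskip
{\bf Step 2: given~\eqref{eq:chains}, for every $u_0$ at most $2(b+1)\ln^2n$ vertices of $X$ have a threat starting at $u_0$.}
Otherwise we can choose such vertices $x_1,\dots,x_{b+2}$, with short witnesses $W_1,\dots,W_{b+2}$, so that $x_i\notin V(W_1\cup\dots\cup W_{i-1})$. Each $W_i$ contains a threatening walk from $u_0$ whose last edge lies in no earlier witness. So each $W_i$ supplies one more block for a chain from $u_0$, contradicting~\eqref{eq:chains}.

\medskip
{\bf Step 3: a.a.s.\ every group contains a vertex without a twin.}
For $x\in X$ let $A_x$ be the increasing event that $b+1$ threats to $x$ with short witnesses start at a common vertex $z$. By Step~1 it suffices to find in each group a vertex $x$ for which $A_x$ fails. If $A_x$ holds, choose such a vertex $z$, threats and witnesses uniformly at random among all possibilities, and let $W_x$ be the union of the witnesses.

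Apply Claim~\ref{clm:block} with $U=\{z\}$ to these $b+1$ threats in turn. We find in $W_x$ a chain from $z$ with $b+1$ blocks, all with root $z$ and target $x$. By Claim~\ref{clm:weight}, the expected number of such chains in $G$ is at most $n(y\eta)^{b+1}=O(1)$. So Lemma~\ref{lem:janson} gives $\Prob(A_x)\le1-c$ for a constant $c>0$.

By symmetry, a given $x'\ne x$ lies in $W_x$ with probability $O(\ln^2n/n)$. So a.a.s.\ this happens for no two vertices $x,x'\in X$. Together with~\eqref{eq:chains}, this forces the graphs $W_x$ to be pairwise edge-disjoint. Indeed, the chain of $b+1$ blocks in $W_x$ cannot be extended, so by~\eqref{eq:walk} it covers $W_x$. If $W_x$ shared an edge with $W_{x'}$, there would be a threatening walk from that edge to $x'$ in one of the witnesses forming $W_{x'}$. Its last edge is not in $W_x$, so the chain could be extended after all.

By Lemma~\ref{lem:bk}, the probability that all events $A_x$ of one group hold with disjoint certificates is at most $(1-c)^{\ln n}$. A union bound over the groups completes Step~3.

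\medskip
So a.a.s.\ at least $\ln^3n$ vertices of $X$ have no twin. By Step~2, each $u_0$ rules out only $O(\ln^2n)$ of them. This proves Lemma~\ref{lem:target}.\qed

\section{Good structures for Connector}\label{sec:structures}

We prove Lemma~\ref{lem:good}. Throughout, $p=p_+$.

\subsection{Finding paths for $b<m$}
Let $\rho(e,v)=1$ if $v\in e$, and $\rho(e,v)=0$ otherwise. Put $z(a)=\min\{\gamma a,n/10\}$. Fix disjoint sets $A$ and $R$ with $|A|=a$ and $|R|\ge n/2$, and a set $F$ of at most $an/10$ pairs. A union bound over the possible neighbourhoods gives
\begin{equation}\label{eq:expand}
\Prob\big(A\text{ has fewer than $z(a)$ neighbours in $R$ in }G-F\big)\le n^{z(a)}(1-p)^{3an/10}\le e^{-ad/8}.
\end{equation}
We claim that a.a.s.\ the following hold for all $1\le a\le n/10$ and all sets $F$ of at most $10ad/\ln^2n$ pairs.
\begin{enumerate}
\item[(P1)] In $G-F$, every set of size $a$ has at least $z(a)$ neighbours outside it.
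\item[(P2)] In $G-F$, any two disjoint sets $A,Y$ of size $a$ are joined by a path of length at most $\lceil\log_\gamma(n/a)\rceil+1$.
\end{enumerate}
For each $a$ there are $e^{O(ad/\ln n)}$ choices of the sets, so a failure probability of $e^{-\Omega(ad)}$ for each choice suffices. For (P1) this is~\eqref{eq:expand}.

For (P2) put $A_0=A$. Expose the pairs from $A_i$ to the vertices outside $Y\cup A_0\cup\dots\cup A_i$, and let $A_{i+1}$ consist of $z(|A_i|)$ neighbours in $G-F$. At least $n/2$ vertices are always available, so~\eqref{eq:expand} applies at each step. After at most $\lceil\log_\gamma(n/a)\rceil$ steps we have a set of size $n/10$. Its pairs to $Y$ are unexposed, and with probability at least $1-e^{-ad/20}$ one of them is an edge of $G-F$. This proves (P2).

Now let $M,x,B$ be as in Lemma~\ref{lem:good}, and put $a=\min\{|M|,n/10\}$. Then $|B|\le10ad/\ln^2n$. A set $A$ disjoint from $M$ meets at most $|A|d/\ln^2n$ edges of $B$. Starting from $\{x\}$, apply (P1) repeatedly, with $F$ the set of edges of $B$ that meet the current set. Within $\lceil\log_\gamma a\rceil$ steps in $G-B$ we either meet $M$ or find $a$ vertices outside $M$. In the second case, apply (P2) to these vertices and $a$ vertices of $M$, with $F=B$. Either way $G-B$ contains a path of length at most $\ell$ from $M$ to $x$.\qed

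\subsection{Finding good structures for $b\ge m$, Part I: seeds}
Now $\lambda>\lambda^*$. The value of an edge in a rooted tree is the value of the planted subtree consisting of this edge and everything below it. Every member $T$ of $\F_i$ has value $1$. By the definition of a pattern, the top edges of the paths and patterns from which $T$ is built have value $1$, and all other edges have value at least $2$. So $T$ decomposes uniquely. By~\eqref{eq:graft}, $\F_i$ has total weight $y_i\eta$, where
\[
y_0=\lambda,\qquad y_{i+1}=\lambda+f(y_i)\ge\max\big\{y_i+\lambda-\lambda^*,\ y_i^{t+1}/(t+1)!\big\}.
\]
Hence $y_i\to\infty$, and $\ln y_i=\Omega(2^i)$ for large $i$. In particular, $y:=y_k$ exceeds every fixed power of $\ln n$.

Join $t+1$ members of $\F_k$ and $t+1$ filler trees at their roots. A copy of the resulting tree is a \emph{seed}, and the image of the root is its \emph{head}. A seed is a fan of level $0$, so it has at most $h=(\ln n)^{o(1)}$ edges. The number of possible shapes and all factors of the form $\lambda^{\pm h}$ or $(\ln n)^{O(h)}$ are therefore $n^{o(1)}$, and so is $y$. Put $a^*=n\eta^{t+1}=\eta/p=d^{m-1}/\lambda$.

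\begin{lemma}\label{lem:seeds}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(S1)] For every $x$, at least $ya^*$ vertices are heads of seeds in $G$ with target $x$.
\item[(S2)] Every edge lies in at most $a^*\eta^{1/2}$ seeds in $G$, counted over all targets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the tree underlying a seed. All its edges have nonnegative value, since the filler tree has value $0$. For every non-leaf vertex $w$, the subtree $T_w$ rooted at $w$ satisfies
\begin{equation}\label{eq:tm}
\psi(T_w)\le tm .
\end{equation}
Indeed, the value is $t+1$ at the head and $t$ below the top edge of a filler tree. It is at most $tm+1-t$ at an inner vertex of a path $P_m$. At a vertex of a pattern it is $\kappa(S_w)-t(|S_w|-1)$. This is at most $tm+1-t$ if $|S_w|\ge2$. If $|S_w|=1$, it is at most $\min\{b,tJ+1\}\le tm$, because $s=0$ or $J\le m-1$.

Let $R$ be a set of edges of $T$, and let $v(R)$ count the non-leaf vertices of $T$ incident with $R$. A component $C$ of $R$ arises from some $T_w$ by deleting planted subtrees. In computing its value we count only the leaves of $T$, say $l$ of them. Then $\psi(C)\le tm$ by~\eqref{eq:tm}, and $C$ contributes the factor $\lambda^{l-1}\eta^{\psi(C)-tm-1}$ to $n^{v(R)}p^{|R|}$. Hence
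\begin{equation}\label{eq:balanced}
n^{v(R)}p^{|R|}\ge n^{-o(1)}\eta^{-1}\qquad\text{for }R\ne\emptyset .
\end{equation}
Now let $R$ be a proper subset of the edges of a member of $\F_k$, and let $v'(R)$ be $v(R)$ without the root. The component at the root misses a planted subtree of value at least $1$, so it has value at most $0$. Hence
\begin{equation}\label{eq:rooted}
n^{v'(R)}p^{|R|}\ge n^{-o(1)} .
\end{equation}
For every subset $R$ of the filler tree, the component at the root also has value at most $0$, and the left side of~\eqref{eq:rooted} is $\Omega(1)$.

\emph{Proof of} (S1). Fix $x$. Choose $ya^*$ disjoint sets $W\subseteq V\setminus\{x\}$ of size $y^{1/2}(y\eta)^{-t-1}$, which is possible because $t\ge1$. Fix one of them. Consider the seeds with target $x$ whose head is their only vertex in $W$. Since $h|W|=o(n)$ and the filler tree has weight $\lambda^t/t!$, their expected number is $\mu=\Theta(|W|(y\eta)^{t+1})=\Theta(y^{1/2})$.

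Fix such a seed $\Gamma$. We bound the sum of $p^{|\Gamma'\setminus\Gamma|}$ over those $\Gamma'$ that share an edge with $\Gamma$. To do so we choose the shape of $\Gamma'$, the set $R$ of shared edges and the image of $R$ in $\Gamma$, in $n^{o(1)}$ ways. If $\Gamma'$ has a different head, then its head is not in $\Gamma$. By~\eqref{eq:balanced} these seeds contribute at most $n^{o(1)}|W|\eta^{t+1}\cdot\eta=o(1)$.

If $\Gamma'$ has the same head, we bound the sum by a product over its $2t+2$ branches. For a filler the factor is $h^{O(1)}$. Attacks not contained in $\Gamma$ contribute $n^{o(1)}\eta=o(1)$, by~\eqref{eq:rooted}. An attack contained in $\Gamma$ lies within one branch of $\Gamma$, since it stays connected when its root and $x$ are removed. It has value $1$, so it must be one of the $t+1$ attacks of $\Gamma$. The factor for an attack is therefore $O(1)$.

Thus $\sigma\le h^{O(1)}\mu$ in Lemma~\ref{lem:janson}, and $W$ contains no head with probability at most $\exp(-y^{1/2}/h^{O(1)})\le n^{-3}$. A union bound over $x$ and $W$ gives (S1).

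\emph{Proof of} (S2). We use high moments, as in~\cite{JOR}. Let $Y$ count the seeds in $G$ that contain a given pair $e$. Let $H$ be any graph with $O(h\ln n)$ edges that contains $e$. We claim that the sum of $p^{|\Gamma\setminus H|}$ over all seeds $\Gamma\ni e$ in $K_n$, with any target, is at most $n^{o(1)}a^*\eta$. Choose the shape, the nonempty set $R$ of edges mapped into $H$, and the image of $R$, in $n^{o(1)}$ ways. For a given target, the remaining choices contribute at most $n^{o(1)}a^*/(n^{v(R)}p^{|R|})$. If $R$ contains an edge at a leaf, the target is already determined and~\eqref{eq:balanced} applies. Otherwise there are $n$ targets, but then $n^{v(R)}p^{|R|}\ge nd\ge n/\eta$. This proves the claim.

Adding seeds one at a time, we get $\Exp Y^r\le(n^{o(1)}a^*\eta)^r$ for $r=\lceil\ln n\rceil$. Markov's inequality gives $\Prob(Y>a^*\eta^{1/2})\le n^{-3}$, and (S2) follows.
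\end{proof}

We now define
\[
\rho(e,v)=\mathbf 1_{v\in e}+\frac{\text{number of seeds in $G$ with target $v$ that contain }e}{a^*\eta^{1/2}} .
\]
By (S2), $\sum_v\rho(e,v)\le3$.

\subsection{Finding good structures for $b\ge m$, Part II: growth}
Put $r_j=(4Q)^{m+3-j}$ for $0\le j\le m+2$, and let $r=r_0$. A \emph{spread family} of size $a$ is a set $A$ of $a$ vertices with a set $T_w$ of at most $Q$ pairs for each $w\in A$, such that each $T_w$ intersects at most $a/(2r^2)$ of these sets. A vertex is \emph{$j$-rich} if it is not in $A$, is not incident with any $T_w$, and has $j$ neighbours $w\in A$ whose sets $T_w$ are pairwise disjoint.

\begin{lemma}\label{lem:rich}
There is a constant $c>0$ such that a.a.s.\ every spread family of size $a$ satisfies the following.
\begin{enumerate}
\item[(i)] If $ya^*/2\le a\le1/p$, then at least $ca(a/a^*)^t$ vertices are $(t+1)$-rich.
\item[(ii)] If $a=r\ln^2n/p$, then at least $0.9n$ vertices are $r$-rich.
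\end{enumerate}
\end{lemma}

\begin{proof}
Fix the family and $j\le r$. All but $o(n)$ vertices lie outside $A$ and all $T_w$. For such a vertex, split $A$ into $j$ nearly equal parts and look for one neighbour in each part in turn. At each step, at least $a/(3j)$ vertices $w$ of the current part have $T_w$ disjoint from the sets chosen before. So the vertex is $j$-rich with probability at least $(1-(1-p)^{a/(3j)})^j$, and these events are independent for different vertices.

In (i) this probability is $\Omega((ap)^{t+1})$, and $n(ap)^{t+1}=a(a/a^*)^t$. So by Chernoff's inequality the family fails with probability $e^{-\Omega(ay)}$. In (ii) the probability is $1-o(1)$, and the family fails with probability $e^{-\Omega(n)}$. There are only $e^{O(aQ\ln n)}$ families of size $a$, so a union bound finishes the proof in both cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good} for $b\ge m$]
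Assume (G2) and the conclusions of Lemmas~\ref{lem:seeds} and~\ref{lem:rich}. Let $M,x,B$ be given. All supplies and fans below lie in $G-B$ and have target $x$. Suppose for a contradiction that no supply of level $D$ is rooted in $M$. Then there is also no fan of level at most $D$ at a vertex of $M$.

Put $\phi=4r^2Q^2$. Say that level $i$ has \emph{strength $a$} if, for every set $F$ of at most $(D-i)\phi$ edges, there are at least $a$ vertices with a fan of level $i$ avoiding $F$. For such a set $F$, the edges of $B\cup F$ meet at most $(\Delta+D\phi)a^*\eta^{1/2}\le a^*$ seeds with target $x$. So by (S1), level $0$ has strength $ya^*/2$.

Suppose level $i<D$ has strength $a\ge ya^*/2$, and let $|F|\le(D-i-1)\phi$. Choose $a$ distinct vertices $w$ with fans $T_w$ of level $i$, one at a time. Each new fan avoids $F$ and all edges that already lie in at least $a/(4r^2Q)$ chosen fans. There are at most $\phi$ such edges, so this is possible. In the end every edge lies in at most $a/(2r^2Q)$ fans, so we have a spread family.

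Its vertex set $A$ is disjoint from $M$, and so at most $\Delta a+D\phi$ edges of $B\cup F$ meet $A$. Each of them is incident with at most one rich vertex. Every other $j$-rich vertex is the root of $j$ edge-disjoint supplies of level $i+1$ that avoid $F$. If $a\le1/p$, then by Lemma~\ref{lem:rich}(i) level $i+1$ has strength
\[
ca(a/a^*)^t-\Delta a-D\phi\ge a^*(a/a^*)^{3/2}.
\]
Therefore strength $1/p$ is attained within $3\ln\ln n$ levels, and the next level has strength $\eta^{-1/2}/p\ge r\ln^2n/p$. Now the same argument with Lemma~\ref{lem:rich}(ii) gives a level $i_0\le3\ln\ln n+3$ such that at least $3n/4$ vertices are roots of $r_0$ edge-disjoint supplies of level $i_0$.

For $0\le j\le m+2$, let $U_j$ be the set of vertices that are not roots of $r_j$ edge-disjoint supplies of level $i_0+j$. Then $M\subseteq U_j$ and $|U_0|\le n/4$. Suppose $j\le m+1$ and $v\notin M$ has at least $d/10$ neighbours outside $U_j$. We can build $r_{j+1}$ edge-disjoint supplies at $v$ greedily. Each time we take an unused edge $vw\notin B$ with $w\notin U_j$, and then $t+1$ supplies at $w$ that avoid all edges used so far. This is possible because $d/10>\Delta+r_{j+1}Q$ and $r_j\ge r_{j+1}Q+t+1$. So $v\notin U_{j+1}$, and (G2) gives
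\[
|U_{j+1}|\le|M|+|U_j|\ln^2n/d .
\]
Since $d=\Omega(n^{1/(m+1)})$, it follows that $|U_{m+2}|\le2|M|\le n/2$.

By (G2) once more, at least half of the vertices of $M$ have $d/10$ neighbours outside $U_{m+2}$. This gives at least $|M|d/20>|B|$ edges, so one of them is not in $B$. Its end outside $U_{m+2}$ is the root of $r_{m+2}\ge t+2$ edge-disjoint supplies, and at least $t+1$ of these avoid the edge. We obtain a supply of level $i_0+m+3\le D$ rooted in $M$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

{\bf The remaining factor for $b<m$.}
Theorem~\ref{thm:stretched} locates the threshold only up to a factor $\ln^3n$ in each direction. We do not know whether the threshold is sharp in this regime, or whether it is $\Theta(d^*\ln^cn/n)$ for some constant $c$.

\medskip
{\bf Growing biases.}
Our proofs keep $m$ and $b$ fixed. As $m\to\infty$ with $b$ fixed, $\ln\theta$ tends to $0$. It would be interesting to know how fast $m=m(n)$ must grow before the threshold has the Maker-Breaker order $\ln n/n$.

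\end{document}
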